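# Non-nesting actions of Polish groups on median algebras of finite rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guirardel and Ivanov proved that if a Polish group with a comeagre conjugacy class has a non-nesting action on an $\mathbb R$-tree, then every element fixes a point. We extend this from $\mathbb R$-trees to all median algebras of finite rank. We also weaken the hypothesis on the group: if non-meagre conjugacy classes accumulate at the identity, the conclusion holds for an open subgroup. For $\mathbb R$-trees a single non-meagre class suffices, apart from one necessary exception. The results fail in infinite rank.

## 1. Introduction

Throughout, actions are abstract: no continuity in the group variable is assumed.

### Previous results

Let $G$ be a Polish group with a comeagre conjugacy class. Macpherson and Thomas [MT] proved that every element of $G$ fixes a vertex in any action without inversions on a simplicial tree. Rosendal [R1] extended this to isometric actions on $\mathbb R$-trees and $\Lambda$-trees.

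An action on an $\mathbb R$-tree by betweenness-preserving bijections is *non-nesting* if no segment is mapped properly into itself. After partial results of Ivanov [I], Guirardel and Ivanov [GI] proved that in every non-nesting action of $G$ on an $\mathbb R$-tree, each element fixes a point. Consequently, so does each finitely generated subgroup. To my knowledge, this is the best previous result on non-nesting actions of these groups.

For simplicial trees, Rosendal [R2] later conjectured that, in every action without inversions, a completely metrisable group has an open subgroup of elliptic elements. He proved this when the elliptic elements are somewhere comeagre, and when the elements generating a finite or non-discrete subgroup are somewhere dense.

All these results concern trees.

### New results

Let $(M,\mu)$ be a nonempty median algebra; see [Ro, B] for background. A subset is *convex* if it contains $\mu(x,y,z)$ whenever it contains $x$ and $y$. A *halfspace* is a subset $H$ such that $H$ and $H^*=M\setminus H$ are both nonempty and convex. The pair $\{H,H^*\}$ is a *wall*. Halfspaces $A,B$ are *transverse* if each of $A,A^*$ meets each of $B,B^*$. The *rank* of $M$ is the supremum of the sizes of pairwise transverse families.

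Groups act by median automorphisms. An element $g$ *skewers* $H$ if $gH\subsetneq H$. We call an action **non-nesting** if, for all $g$ and $H$,

$$gH\subsetneq H\quad\Longrightarrow\quad\bigcap_{n\ge0}g^nH=\varnothing. \tag{N}$$

An $\mathbb R$-tree has rank at most one, and for it (N) is exactly the condition of [GI] (Proposition 8.1). Diagonal actions on finite products of non-nesting $\mathbb R$-trees also satisfy (N), since their halfspaces come from the factors. So does every isometric action on a median metric space of finite rank (Proposition 8.2). This includes every action on the vertex set of a finite-dimensional CAT(0) cube complex.

Following Truss [T], an element of a Polish group is *locally generic* if its conjugacy class is non-meagre. We use the following hypothesis.

> **(LG)** Every neighbourhood of the identity contains a locally generic element.

**Theorem A.** *Let a Polish group $G$ have a non-nesting action on a median algebra $M$ of finite rank.*

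1. *If $G$ has a comeagre conjugacy class, then every finitely generated subgroup of $G$ fixes a point of $M$.*
2. *If $G$ satisfies (LG), then $G$ has an open subgroup all of whose finitely generated subgroups fix a point of $M$.*

The theorem of [GI] is the case of part 1 in which $M$ is an $\mathbb R$-tree. We assume no metric, topology or completeness on $M$, and we do not assume absence of inversions.

Condition (LG) is strictly weaker than having an open subgroup with a comeagre conjugacy class. For example, in $\mathrm{Homeo}_+(S^1)$ consider the open set of maps sending some proper closed arc into its interior. It accumulates at the identity. Its generic elements have a Cantor set of fixed points, with gaps of both signs dense, and are all conjugate by the usual back-and-forth argument. But the group is connected, and the rotation number shows that it has no dense conjugacy class.

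In the original setting of [GI], we need even less than (LG).

**Theorem B.** *Let $G$ be a Polish group with a non-meagre conjugacy class and a non-nesting action on an $\mathbb R$-tree $T$. Suppose that no $G$-orbit of ends of $T$ has exactly two elements. Then $G$ has an open subgroup all of whose finitely generated subgroups fix a point of $T$.*

In the excluded case there is an invariant line. Since [R2, §3.2] treats simplicial lines, Theorem B also confirms Rosendal's conjecture for Polish groups with a non-meagre conjugacy class.

**Corollary C.** *For a Polish group $G$ with a comeagre conjugacy class, the following are equivalent.*

1. *$G$ is not the union of an increasing sequence of proper subgroups.*
2. *$G$ has Serre's property (FA).*
3. *Every action of $G$ by automorphisms of a finite-dimensional CAT(0) cube complex fixes a vertex.*

Section 9 shows that the hypotheses of Theorems A and B cannot be dropped. Like [GI], this paper does not treat non-Archimedean $\Lambda$-trees.

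### Method

The proof in [GI] uses axes and the bridges between them. We work instead with the two kinds of halfspaces that an element can skewer. "Branching" halfspaces have open stabilisers (§4). The others determine directions at infinity with finite orbit, and these are controlled by a commutator argument (§5). The use of flipping and skewering is inspired by Caprace and Sageev [CS].

## 2. Halfspaces

Fix $r\ge1$ such that $M$ has rank at most $r$, and put $m=r!$. Fix a base point $x\in M$. We use the following standard facts [Ro, B].

- Distinct points are separated by a wall.
- A median lies in a halfspace exactly when at least two of its three arguments do.
- Finitely generated median algebras are finite.
- Finitely many pairwise intersecting nonempty convex sets have a common point (Helly's theorem).

If two halfspaces meet, and their complements meet, then they are either transverse or *comparable*, meaning that one contains the other.

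In §§2 and 4–6, the action of $G$ on $M$ is non-nesting. If $g$ skewers $H$, then $g^{-1}$ skewers $H^*$. Thus (N) also gives $\bigcup_{n\ge0}g^{-n}H=M$.

**Lemma 2.1.**

(a) *If $g$ skewers $H$ and preserves a halfspace $A$, then $A$ and $H$ are transverse.*

(b) *If $g^iA$ meets $A$ and $g^iA^*$ meets $A^*$ for $1\le i\le r$, then $g^mA$ is comparable with $A$.*

(c) *If three pairwise disjoint halfspaces are each comparable with their image under $g$, then $g$ preserves each of them.*

*Proof.* (a) Every $\langle g\rangle$-orbit meets both $H$ and $H^*$. Each of $A,A^*$ contains such an orbit.

(b) Two of $A,gA,\dots,g^rA$ are not transverse, so they are comparable. Hence $g^iA$ is comparable with $A$ for some $1\le i\le r$, and $i$ divides $m$.

(c) Suppose not. Call the halfspaces $A,B,C$. After renaming them and possibly inverting $g$, we have $gA\supsetneq A$, so the sets $g^nA$ exhaust $M$. If $gB\supseteq B$, then $B\subseteq g^nB$ misses $g^nA$ for all $n\ge0$, which is impossible. Hence $gB\subsetneq B$, and likewise $gC\subsetneq C$. For large $n$, the disjoint sets $g^{-n}B$ and $g^{-n}C$ then both contain $x$. ∎

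The next lemma replaces the conjugacy invariance of translation length. It is a higher-rank substitute for [GI, Proposition 1.7(3)].

**Lemma 2.2.** *There do not exist a halfspace $H$ and pairwise conjugate elements $u_1,u_2,\dots$ of $G$ such that*

$$u_1H\subsetneq H,\qquad u_{n+1}H\subseteq u_n^{2r+2}H\quad(n\ge1).$$

*Proof.* Suppose they exist. Every $u_n$ skewers $H$, and $u_qH\subseteq u_p^{2r+2}H$ whenever $p<q$.

Write $u_n=c_n^{-1}uc_n$ and $B_n=c_nH$. Then $u$ skewers $B_n$. By (N), we may multiply $c_n$ on the left by a power of $u$ to arrange that $x\in B_n\setminus uB_n$. Thus

$$u^jx\in u^iB_n\iff j\ge i. \tag{2.1}$$

Take any indices $n_0,\dots,n_r$. The halfspaces $u^iB_{n_i}$, for $0\le i\le r$, all contain $u^rx$ and omit $u^{-1}x$. So two of them are comparable. By (2.1), the inclusion has the form $u^jB_{n_j}\subseteq u^iB_{n_i}$ with $i<j$. Consequently

$$u^rB_{n_j}\subseteq B_{n_i}\quad\text{for some }i<j. \tag{2.2}$$

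Colour each pair $p<q$ by the truth values of the two inclusions

$$u^rB_q\subseteq B_p,\qquad u^rB_p\subseteq B_q.$$

Ramsey's theorem gives a homogeneous set of $r+1$ indices. Apply (2.2) to this set, first in increasing and then in decreasing order. It follows that both inclusions hold for some $p<q$.

Put $d=c_p^{-1}u^{r+1}c_q$. Then

$$dH=c_p^{-1}u^{r+1}B_q\subseteq c_p^{-1}uB_p=u_pH\subsetneq H,$$

whereas

$$d\,u_qH=c_p^{-1}u^{r+2}B_q\supseteq c_p^{-1}u^{2r+2}B_p=u_p^{2r+2}H\supseteq u_qH.$$

So $d$ skewers $H$, and $d^nH\supseteq u_qH$ for all $n\ge0$. This contradicts (N). ∎

## 3. Locally generic elements

For any group $G$, let $G(n)$ be the intersection of the kernels of all homomorphisms $G\to\mathrm{Sym}(n)$. It acts trivially on every $G$-orbit with at most $n$ elements.

**Lemma 3.1.** *Let $G$ be a Polish group.*

(a) *A non-meagre conjugacy class $X$ is comeagre in a neighbourhood of each of its points. The set $X^{-1}X$ is an identity neighbourhood consisting of commutators. If $X$ is comeagre, then $X^{-1}X=G$.*

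(b) *Condition (LG) passes to open subgroups.*

(c) *If $G$ satisfies (LG), then every $G(n)$ is open. If $G$ has a comeagre conjugacy class, then $G(n)=G$.*

(d) *Suppose $G$ satisfies (LG), $V$ is an identity neighbourhood, and $n\ge1$. The intersection of all subgroups $Z$ such that $V$ meets at most $n$ left cosets of $Z$ is open.*

*Proof.* (a) The class $X$ is analytic, so it has the Baire property and is comeagre in some nonempty open set $U$. Conjugating $U$ gives the first assertion. If $U\cap Ug^{-1}\ne\varnothing$, then $X\cap Xg^{-1}\ne\varnothing$, so $g\in X^{-1}X$. Finally, elements of $X^{-1}X$ have the form $a^{-1}cac^{-1}$.

(b) An open subgroup $L$ has countable index. For $a\in L$, the $G$-class of $a$ is therefore a countable union of conjugates of its $L$-class. If the former is non-meagre, so is the latter.

(c) We first show that every normal subgroup $K$ of finite index is open. It is non-meagre, and $\overline K$ is open. If $U\subseteq\overline K$ is nonempty and open, countably many $K$-translates of $U$ cover $\overline K$. So $K\cap U$ is non-meagre. By (LG) and (a), some conjugacy class $X$ is comeagre in such a set $U$. Then $X$ meets $K$, hence $X\subseteq K$, and $K$ is open by (a).

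Thus all homomorphisms $\pi:G\to\mathrm{Sym}(n)$ are continuous. For a symmetric identity neighbourhood $V$, put

$$b(V)=\max_\pi|\langle\pi(V)\rangle|.$$

Choose $V_0$ minimising $b$. Choose a locally generic $a\in V_0$, with class $X$, and a symmetric identity neighbourhood $V\subseteq V_0$ with $aV^{n!}\subseteq\overline X$. Take $\pi$ attaining $b(V)=b(V_0)$. Then

$$Q:=\langle\pi(V_0)\rangle=\langle\pi(V)\rangle=\pi(V^{n!}).$$

Since $\pi(a)\in Q$ and $\pi$ is continuous, $Q=\pi(aV^{n!})\subseteq\pi(X)$. All elements of $\pi(X)$ are conjugate, and $1\in Q$, so $Q$ is trivial. Hence $b(V)=1$ and $V\subseteq G(n)$.

If there is a comeagre class, then (LG) holds. The clopen normal subgroup $G(n)$ meets this dense class, so it contains the class and equals $G$.

(d) Choose a symmetric identity neighbourhood $W$ with $W^n\subseteq V$, and put $L=\langle W\rangle$. For $Z$ as in the statement, the sets $W^jZ/Z$, $0\le j\le n$, are nonempty, increasing, and of size at most $n$. Two consecutive ones coincide, so $|LZ/Z|\le n$. Thus $Z\supseteq L(n)$, which is open by (b) and (c). ∎

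## 4. Branching halfspaces

Call a halfspace $H$ *branching* if each of $H$ and $H^*$ has three pairwise disjoint $G$-translates.

**Proposition 4.1.** *If $G$ is Polish and satisfies (LG), every branching halfspace has an open stabiliser.*

*Proof.* For halfspaces $A,B$, write $A\to B$ if every identity neighbourhood contains an element $\varepsilon$ with $\varepsilon A\subseteq B$. This relation is transitive and $G$-invariant, and it holds whenever $A\subseteq B$.

Let $H$ be branching.

*Step 1: $H\to H^*$ if and only if $H^*\to H$.*

Since $H^*$ has two disjoint translates, there is $k$ with $kH^*\subseteq H$. Equivalently, $H^*\subseteq kH$. If $H\to H^*$, then

$$kH^*\to H\to H^*\to kH,$$

and so $H^*\to H$. The converse is symmetric.

*Step 2: neither relation holds.*

Suppose both do. Let $\Omega$ be the set of translates of $H$ and $H^*$. Write $A\sim B$ when $A\to B\to A$. Then $A\sim A^*$ for all $A\in\Omega$. If $A\subseteq B$ in $\Omega$, then $B\to B^*\to A^*\to A$, so $A\sim B$. Thus inequivalent members of $\Omega$ are transverse, and there are at most $r$ equivalence classes. The open subgroup $L=G(r)$ preserves each class.

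Let $\Omega_0$ be the class of $H$. For $A,B\in\Omega_0$, put

$$S(A,B)=\{g\in L:gA\subseteq B\}.$$

This set is dense in $L$, because $gA\to B$ for every $g\in L$.

At least one of the four sets $S(A_0,B_0)$ with $A_0,B_0\in\{H,H^*\}$ is non-meagre. Otherwise we could successively choose $g_0,\dots,g_r\in L$ so that $g_i^{-1}g_j$ avoids all four sets whenever $i<j$. The $r+1$ halfspaces $g_iH$ would then be pairwise transverse.

Fix such a non-meagre set $S_0=S(A_0,B_0)$. There is a nonempty open $O\subseteq L$ such that $S_0$ is non-meagre in every nonempty open subset of $O$. This uses only second countability, and does not require $S_0$ to have the Baire property. By (LG), some conjugacy class $X$ is comeagre in a nonempty open set $U\subseteq L$.

We claim that $X$ meets $S(A,B)$ for all $A,B\in\Omega_0$. Choose $t\in S(A,A_0)$. By density, choose $s\in S(B_0,B)$ such that $sOt$ meets $U$. Then $sS_0t$ is non-meagre in $U$, so it meets $X$. Since $sS_0t\subseteq S(A,B)$, the claim follows.

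There are three pairwise disjoint translates of $H^*$, and we may take one of them to be $H^*$. Either of the others is a halfspace $B\subsetneq H$, and $B\in\Omega_0$. Now choose successively

$$u_1\in X\cap S(H,B),\qquad u_{n+1}\in X\cap S(H,u_n^{2r+2}H).$$

This contradicts Lemma 2.2.

*Step 3: the stabiliser is open.*

Choose pairwise disjoint translates $H_1=H,H_2,H_3$. By Step 2, there is an identity neighbourhood $V$ such that $g^iH_j$ meets $H_j$ and $g^iH_j^*$ meets $H_j^*$ whenever $g\in V$, $1\le i\le r$ and $1\le j\le3$. Lemma 2.1(b),(c) gives $g^mH=H$ for $g\in V$. So neither of $gH,H$ properly contains the other. They are therefore equal or transverse.

Choose an identity neighbourhood $W$ with $W^{-1}W\subseteq V$. Distinct members of $\{wH:w\in W\}$ are transverse, so there are at most $r$ of them. Lemma 3.1(d) shows that the stabiliser of $H$ is open. ∎

## 5. Directions

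If $g$ skewers $H$, define

$$\alpha(g,H)=\{A:\ A\text{ is a halfspace containing }g^nH\text{ for some }n\}.$$

We call these families *directions*. A direction is closed upwards, is directed downwards, and has empty intersection. In particular, any two of its members meet. The group $G$ permutes the directions. Two directions are *separated* if some member of one is disjoint from some member of the other.

Let $R$ be the least integer such that every graph on $R$ vertices contains a triangle or $r+1$ independent vertices.

**Lemma 5.1.** *If $g$ skewers $H$, and $H$ does not have three pairwise disjoint translates, then the orbit of $\alpha(g,H)$ has fewer than $R$ elements.*

*Proof.* We first show that among any $r+1$ distinct directions, two are separated. Suppose not. Order them as $\alpha_0,\dots,\alpha_r$ so that $\alpha_i\not\subseteq\alpha_j$ for $i<j$. Successively choose $A_i\in\alpha_i$ so small that:

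- $x\notin A_i$;
- $A_i\notin\alpha_j$ for all $j>i$;
- $A_i$ contains none of $A_0,\dots,A_{i-1}$.

Each requirement can be met and persists on shrinking $A_i$, so this is possible. The last two requirements make the $A_i$ pairwise incomparable. They meet pairwise by assumption, and their complements contain $x$. So they are pairwise transverse, a contradiction.

If the orbit had at least $R$ elements, it would therefore contain three pairwise separated directions $k_i\alpha(g,H)$. For large $n$, the three halfspaces $k_ig^nH$ would be pairwise disjoint. ∎

For $\mathbb R$-trees, end stabilisers can be analysed with Hölder's theorem on Archimedean ordered groups, as in [I]. In higher rank the natural order is only partial. The following is the substitute we need.

**Proposition 5.2.** *Suppose $g$ skewers $H$, and let $\Gamma$ be the stabiliser of $\alpha=\alpha(g,H)$. Then $g^{2m^3}$ is not a commutator of two elements of $\Gamma$.*

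*Proof.* Note that $g\in\Gamma$. Say that a statement holds *for all small $A$* if there is $A_0\in\alpha$ such that it holds for every $A\in\alpha$ contained in $A_0$. For $a,b\in\Gamma$, define

$$a\succeq b\iff aA\subseteq bA\text{ for all small }A.$$

This is a left-invariant preorder. It is also right-invariant, because $\Gamma$ preserves $\alpha$. Inequalities may therefore be conjugated and multiplied.

**(i)** *For $k\in\Gamma$, either $k^m\succeq1$ or $k^m\preceq1$. If $k$ skewers a member of $\alpha$, then $k^m\succeq1$.*

For all small $A$, the halfspaces $A,kA,\dots,k^rA$ belong to $\alpha$ and omit $x$. By Lemma 2.1(b), $k^mA$ is comparable with $A$. If $k^m$ skewers some $B\in\alpha$, then (N) rules out $k^mA\supseteq A$ for $A\subseteq B$, so $k^m\succeq1$. Similarly, if $k^{-m}$ skewers a member of $\alpha$, then $k^m\preceq1$. In the remaining case, $k^mA=A$ for all small $A$. This proves (i).

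Put $t=g^m$. Then $t\succeq1$. Testing on the halfspaces $g^nH$ shows that

$$t^i\succeq t^j\quad\Longrightarrow\quad i\ge j. \tag{5.1}$$

**(ii)** *If $b\succeq1$ and $(b^{-1}a)^m\succeq1$, then $a^m\succeq b$. Consequently, for $a,b\succeq1$, either $a^m\succeq b$ or $b^m\succeq a$.*

Replacing every occurrence of $b^{-1}$ except the first by $1$ gives $(b^{-1}a)^m\preceq b^{-1}a^m$. This proves the first assertion. For the second, (i) shows that $(b^{-1}a)^m\succeq1$ or $(a^{-1}b)^m\succeq1$.

**(iii)** *For every $k\in\Gamma$, there is $N\ge0$ with $t^{-N}\preceq k^m\preceq t^N$.*

Choose $b\in\{k^m,k^{-m}\}$ with $b\succeq1$. Since $bH\in\alpha$, there is $N\ge0$ with $g^NH\subsetneq bH$. So $b^{-1}g^N$ skewers $H$. By (i) and (ii), $1\preceq b\preceq t^N$, which gives (iii).

**(iv)** *For every $c\in\Gamma$, we have $c\,t^{2m^2}c^{-1}\succeq t$.*

Suppose not. Applying (ii) to $ct^{2m}c^{-1}$ and $t$ gives $t^m\succeq ct^{2m}c^{-1}$. With $v=t^m$, this says $c^{-1}vc\succeq v^2$. By induction, $c^{-j}vc^j\succeq v^{2^j}$ for all $j\geq 1$. Take $j=mn$ and apply (iii) to $c$. We obtain

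$$t^{2Nn+m}\succeq t^{m2^{mn}}\qquad(n\ge1),$$

which contradicts (5.1) for large $n$.

Finally, suppose that $g^{2m^3}=t^{2m^2}=[a,b]$ with $a,b\in\Gamma$. The standard commutator identities express $[a^j,b^j]$ as a product of $j^2$ conjugates of $[a,b]$ in $\Gamma$. By (iv), $[a^j,b^j]\succeq t^{j^2}$. Choose $N$ as in (iii) for both $a$ and $b$, and take $j=mn$. Then

$$t^{4Nn}\succeq[a^{mn},b^{mn}]\succeq t^{m^2n^2}.$$

This again contradicts (5.1) for large $n$. ∎

## 6. An open subgroup that skewers no halfspace

**Proposition 6.1.** *If $G$ is Polish and satisfies (LG), it has an open subgroup $L$ no element of which skewers a halfspace. If $G$ has a comeagre conjugacy class, one can take $L=G$.*

*Proof.* Choose a maximal family of pairwise transverse branching halfspaces. It is finite, and possibly empty. The intersection $L_1$ of their stabilisers is open by Proposition 4.1. By Lemma 2.1(a) and maximality, no element of $L_1$ skewers a branching halfspace.

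Let $\mathcal D$ be the set of directions whose orbits have fewer than $R$ elements. Call $g$ *exceptional* if it skewers some $H$ with $\alpha(g,H)\in\mathcal D$. If $g$ skewers a non-branching halfspace $H$, then $g$ or $g^{-1}$ is exceptional, by Lemma 5.1 applied to $(g,H)$ or to $(g^{-1},H^*)$. It therefore suffices to find an open subgroup $L_2$ without exceptional elements and take $L=L_1\cap L_2$.

The open subgroup $\Gamma=G(R)$ fixes every member of $\mathcal D$. By Lemma 3.1(a),(b), the commutators of $\Gamma$ form an identity neighbourhood. Choose a symmetric identity neighbourhood $V\subseteq\Gamma\cap L_1$ such that $g^{2m^3}$ is a commutator in $\Gamma$ for every $g\in V$. By Proposition 5.2, $V$ contains no exceptional element. Thus no element of $V$ skewers any halfspace.

Choose an identity neighbourhood $W$ with $W^{-1}W\subseteq V$, and a non-principal ultrafilter $\mathcal U$ on $\mathbb N$. For each $\alpha\in\mathcal D$, choose a decreasing sequence $(A_n)$ in $\alpha$ such that every member of $\alpha$ contains some $A_n$. Define the subgroup

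$$Z_\alpha=\{k\in G:\ \{n:kA_n=A_n\}\in\mathcal U\}.$$

Let $w_0,\dots,w_r\in W$. For large $n$, the halfspaces $w_iA_n$ belong to $\alpha$ and omit $x$, so two of them are comparable. These two are equal, since no element of $V$ skewers a halfspace. One pair of indices works for $\mathcal U$-almost all $n$. Hence $W$ meets at most $r$ left cosets of $Z_\alpha$. By Lemma 3.1(d),

$$L_2=\bigcap_{\alpha\in\mathcal D}Z_\alpha$$

is open.

Suppose $k\in L_2$ skewers $H$, with $\alpha(k,H)=\alpha\in\mathcal D$. Since $k\in Z_\alpha$, it preserves some $A_n\subseteq H$. This contradicts (N). So $L_2$ has no exceptional elements, which proves the first assertion.

Now suppose $G$ has a comeagre class $X$. By Lemma 3.1, $\Gamma=G$ and every element is a commutator. By Proposition 5.2, there are no exceptional elements.

Let $E$ be the set of elements that skewer some branching halfspace. It is conjugation-invariant. It is open by Proposition 4.1, since the elements skewering $H$ form a union of left cosets of its stabiliser. If $E$ were nonempty, it would meet $X$ and hence contain $X$. But $X$ meets $L_1$, and $E$ does not. So $E$ is empty, and no element of $G$ skewers a halfspace. ∎

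## 7. Fixed points

For finitely generated groups, the next statement is in essence a consequence of Fioravanti's convex core theorem [F]. For cube complexes it goes back to Sageev [S]. We give a direct proof of the form we need.

The proof uses B. H. Neumann's lemma [N]: *if a group is covered by $n$ cosets of subgroups, one of these subgroups has index at most $n$.*

**Proposition 7.1.** *Let a group $L$ act on $M$ so that no element skewers a halfspace. Then every finitely generated subgroup of $L(2r)$ fixes a point.*

*Proof.* Call $H$ *thin* if its orbit has more than $2r$ elements and $gH\subsetneq H^*$ for some $g\in L$. We begin with two observations.

**(a)** *If the orbit of $H$ has more than $2r$ elements, then $H$ or $H^*$ is thin.*

The orbit determines more than $r$ walls. So some translate $gH\notin\{H,H^*\}$ is not transverse to $H$. It is not comparable with $H$, since nothing skewers $H$. Therefore $gH\subsetneq H^*$ or $gH^*\subsetneq H$.

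**(b)** *Each point lies in at most $r$ translates of a given thin halfspace $H$.*

Choose $g$ with $gH\subsetneq H^*$. An inclusion $kH^*\subseteq H$ would give $kgH\subsetneq H$. So the complements of any two translates of $H$ meet. Distinct translates containing a common point are therefore transverse, which proves (b).

By (b), for thin $H$ the set $\{g\in L:gx\in H\}$ is a union of at most $r$ right cosets of a subgroup of index greater than $2r$.

*Suppose first that $L$ is finitely generated.* We claim that some finite set $F\subseteq L$ cannot be covered by $2r$ or fewer right cosets of subgroups of index greater than $2r$.

Otherwise, take an increasing exhaustion of $L$ by finite sets, and such a cover for each of them. After passing to a subsequence, the covers have the same size and each of their members converges in $\{0,1\}^L$. The limits cover $L$. Each nonempty limit is a coset of a subgroup that is a limit of subgroups of index greater than $2r$. By Neumann's lemma, one of these limit subgroups has index at most $2r$. It is then finitely generated, so it is eventually contained in the subgroups converging to it. This contradicts their indices and proves the claim.

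Let $Y$ be the finite subalgebra generated by $Fx$. No two thin halfspaces cover $Fx$. Hence the convex subsets $H^*\cap Y$ of $Y$, for $H$ thin, are nonempty and meet pairwise. Helly's theorem gives a point $y\in Y$ lying in no thin halfspace.

Let $g\in L(2r)$. The point $gy$ also lies in no thin halfspace, and $g$ preserves every halfspace whose orbit has at most $2r$ elements. By (a), no wall separates $y$ from $gy$. Thus $L(2r)$ fixes $y$.

*Now let $L$ be arbitrary.* It suffices to prove the following.

**(c)** *Every finite $S\subseteq L(2r)$ lies in $K(2r)$ for some finitely generated subgroup $K\le L$.*

If not, every finitely generated $K\supseteq S$ has a homomorphism to $\mathrm{Sym}(2r)$ that is nontrivial on some element of $S$. Compactness of $\mathrm{Sym}(2r)^L$ gives such a homomorphism on $L$. This contradicts $S\subseteq L(2r)$. ∎

**Proof of Theorem A.** Take $L$ from Proposition 6.1. By Lemma 3.1(b),(c), $L(2r)$ is open in $G$. By Proposition 7.1, each of its finitely generated subgroups fixes a point. If $G$ has a comeagre conjugacy class, we may take $L=G$, and then $L(2r)=G$. ∎

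**Proof of Corollary C.** The implications $3\Rightarrow2\Rightarrow1$ are standard [Se]. Suppose $G$ acts on a finite-dimensional CAT(0) cube complex without fixing a vertex, and let $M$ be the vertex set. By Propositions 8.2 and 6.1, no element skewers a halfspace. We may therefore use (a)–(c) above with $L=G=G(2r)$.

A bounded orbit would give an invariant cube. Since $G$ has no nontrivial finite quotient, it would fix the vertices of that cube. So $Gx$ is unbounded.

Every wall separating $x$ from $gx$ has a thin side, by (a) and $G=G(2r)$. That side contains $x$ or $gx$. Hence infinitely many thin halfspaces contain $x$. By (b) and Neumann's lemma, their complements meet pairwise. Ramsey's theorem now gives a strictly monotone sequence $(H_n)$ among them. Only finitely many walls separate two vertices, so the sequence is increasing and its union is $M$.

Let $g\in G$. By (c), choose a finitely generated $K$ with $g\in K(2r)$. By Theorem A, $K$ fixes a vertex, and this vertex lies in $H_n$ for all large $n$. For these $n$, (b) shows that the $K$-orbit of $H_n$ has at most $r$ elements, so $gH_n=H_n$. Thus $G$ is the increasing union of the proper subgroups $\bigcap_{j\ge n}\mathrm{Stab}(H_j)$. ∎

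## 8. Real trees and isometric actions

**Proposition 8.1.** *An action on an $\mathbb R$-tree $T$ satisfies (N) if and only if no segment is mapped properly into itself.*

*Proof.* Suppose a segment is mapped properly into itself. After squaring the element and naming the endpoints suitably, we have $a<ga<gb\le b$ in a segment $[a,b]$. Let $H$ be the component of $T\setminus\{a\}$ containing $b$. Then $g$ skewers $H$, and $b\in g^nH$ for all $n\geq 0$. So (N) fails.

Conversely, suppose that $g$ skewers $H$ and $A=\bigcap_{n\geq 0} g^nH$ is nonempty. Then $A$ is a $g$-invariant halfspace. A segment from $a\in A$ to $b\in A^*$ passes from $A$ to $A^*$ at a point $p$. This point does not depend on $a$: for $a'\in A$, the segments $[a,b]$ and $[a',b]$ share $[\mu(a,a',b),b]$, and $\mu(a,a',b)\in A$. Similarly, $p$ does not depend on $b$. Hence $gp=p$.

Replacing $(g,H)$ by $(g^{-1},H^*)$ if necessary, assume $p\notin H$. Choose $y\in H\setminus gH$ and put $z=\mu(p,y,gy)$. Then $z\in H\setminus gH$, so $gz\ne z$. Both $z$ and $gz$ lie on $[p,gy]$. Thus one of the segments $[p,z]$ and $g[p,z]$ properly contains the other. ∎

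**Proof of Theorem B.** Here $r=m=1$ and $R=3$. We use two facts from [L, Theorem 3] and [GI, Lemma 1.5 and Proposition 1.7(2)].

- An element without fixed points preserves a line, its axis, on which it is topologically conjugate to a translation.
- Fixed sets are convex. If $g$, $h$ and $gh$ each fix a point, then $g$ and $h$ have a common fixed point.

We check that the proofs of Propositions 4.1 and 6.1 now need only one non-meagre class.

In Step 2 of Proposition 4.1 there is only one equivalence class. We can therefore take $L=G$ and use any non-meagre conjugacy class as $X$. In Step 3, $V$ itself preserves $H$, since $m=1$. So Proposition 4.1 holds.

If $g$ skewers $H$, it has no fixed point, by (N). The direction $\alpha(g,H)$ then consists exactly of the halfspaces containing a terminal ray of its axis. Indeed, each $g^nH$ contains such a ray. Conversely, suppose $A$ contains such a ray. For large $n$, the halfspace $g^nH$ meets $A$ and omits a point of each of $A$ and $A^*$. Since it is not transverse to $A$, it is contained in $A$.

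Directions are thus identified equivariantly with certain ends of $T$. By hypothesis, $G$ fixes every direction in $\mathcal D$. In the first part of the proof of Proposition 6.1, we can therefore take $\Gamma=G$, whose commutators form an identity neighbourhood by Lemma 3.1(a). Lemma 3.1(d) is not needed, because $r=1$ gives $W\subseteq Z_\alpha$ for every $\alpha\in\mathcal D$.

We obtain an open subgroup $L$ that skewers no halfspace. An element translating an axis skewers a halfspace, so every element of $L$ has a fixed point. The fixed sets meet pairwise, and Helly's theorem completes the proof. ∎

The following fact belongs to the known theory of finite-rank median spaces; compare [F]. We include a proof that needs neither completeness nor connectedness.

**Proposition 8.2.** *Every isometric action on a median metric space $(M,d)$ of rank at most $r$ satisfies (N).*

*Proof.* In a finite subalgebra, the distance between two points is a sum of positive weights of the walls separating them, and each of these walls extends to $M$ [B]. Consequently,

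$$d(p,q)>d(a,b)\ \Longrightarrow\ \text{some wall separates }p,q\text{ but not }a,b. \tag{8.1}$$

Also, a wall separates the projections $\mu(a,b,z)$ and $\mu(a,b,z')$ to the interval $[a,b]$ exactly when it separates both $a,b$ and $z,z'$. In particular, projection does not increase distances.

Suppose $g$ skewers $H$ and all the sets $H_n=g^nH$, $n\ge0$, contain a point $o$. Choose $y_0\notin H_0$ and $z_n\in H_n\setminus H_{n+1}$, and put $y_{n+1}=\mu(y_n,z_n,o)$. Then $y_{n+1}\in H_n\setminus H_{n+1}$ and $y_{n+1}\in[y_n,o]$. So the sequence $(y_n)$ crosses each wall at most once, and $\sum_n d(y_n,y_{n+1})\le d(y_0,o)$.

Put $N=2^{r+1}$. Call a pair $(a,b)$ *crossing* if $a\notin H_0$ and $b\in H_N$. The pairs $(g^{-n}y_n,g^{-n}y_{n+N+1})$ are crossing, and their distances tend to zero. Projecting them shows that, for any crossing pair $(a,b)$, the interval $[a,b]$ contains crossing pairs at arbitrarily small distance.

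Start with a crossing pair $(a,b)$ and the block of indices $J=\{0,\dots,N-1\}$. Let $i,i+1$ be the middle indices of $J$. The projections $p,q$ of $y_i,y_{i+1}$ to $[a,b]$ are distinct, since $H_i$ separates them. Choose a crossing pair $(a',b')$ in $[a,b]$ with $d(a',b')<d(p,q)$.

By (8.1), some wall $w$ separates $p,q$ and has $[a',b']$ on one side. It separates $a$ from $b$, and it separates the two halves of $(y_j)_{j\in J}$. Replace $J$ by the half on the opposite side from $[a',b']$, replace $(a,b)$ by $(a',b')$, and repeat.

This produces $r+1$ walls. Every wall chosen after $w$ separates two points of $[a',b']$ and two points on the other side of $w$. So the walls are pairwise transverse, a contradiction. ∎

## 9. Sharpness

**Finite rank is needed.** Let $P=\{0,1,2,\dots\}\subseteq\mathbb Z$ and

$$G=\{g\in\mathrm{Sym}(\mathbb Z):|gP\setminus P|=|P\setminus gP|<\infty\}.$$

Give $G$ the Polish topology in which the countable-index subgroup $K=\mathrm{Sym}(P)\times\mathrm{Sym}(\mathbb Z\setminus P)$ is open with its usual topology. Let $X$ consist of the elements that have only finite cycles and have infinitely many cycles of each finite length inside each of $P$ and $\mathbb Z\setminus P$.

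The set $X$ is $G_\delta$. It is dense, since finitely supported permutations are dense and can be modified outside any large finite set to lie in $X$. For $g\in X$, only finitely many cycles meet both $P$ and its complement. Take the union of the cycles meeting $P$ and remove a suitable finite number of fixed points. This gives a $g$-invariant set in the $G$-orbit of $P$. So $g$ is conjugate to an element of $X\cap K$, and all elements of $X\cap K$ are conjugate. Thus $G$ has a comeagre conjugacy class.

Now $G$ acts isometrically on the infinite-dimensional cube

$$M=\{S\subseteq\mathbb Z:|S\triangle P|<\infty\}.$$

No halfspace of $M$ properly contains another, so (N) holds. The permutation that adds $2$ to even integers and subtracts $2$ from odd integers belongs to $G$ and fixes no point of $M$.

**Non-nesting is needed.** The group $\mathrm{Homeo}_+(\mathbb R)$ has a comeagre conjugacy class [KR] and contains nontrivial translations of $\mathbb R$.

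**One non-meagre class is not always enough.** In $\mathrm{Isom}(\mathbb R)$ the reflections form an open conjugacy class, but every open subgroup contains nontrivial translations. So (LG) cannot be replaced by the existence of a non-meagre class in Theorem A, and the exception in Theorem B is necessary.

**A dense class is not enough.** The mapping class group of the Loch Ness monster surface has a dense conjugacy class [LV] and maps onto $\mathbb Q$ [D, Appendix]. It therefore acts nontrivially on $\mathbb R$ by translations. The elements with a fixed point form a proper normal subgroup, which cannot be open because there is a dense conjugacy class.

**Passing to an open subgroup is needed** in Theorem A(2), since every countable discrete group satisfies (LG).
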